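\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\title{Smooth Points of a Sub-Riemannian Metric:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Agrachev's theorem that the smooth points of a
complete sub-Riemannian manifold form an open dense set. The covectors that
support the squared distance from below fill an open piece of a Lagrangian
submanifold, and the bracket condition forces the projection of this piece to
have full rank on a dense subset. We need no measure theory, no Lipschitz
estimate, and no analysis of abnormal minimizers or conjugate points.
\end{abstract}

\subsection*{1. Preliminaries}
Throughout, $M$ is a connected complete Riemannian manifold of class
$C^\infty$ and dimension $n\ge1$, and $\Delta\subset TM$ is a smooth
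subbundle. It is supposed to be {\it bracket generating}: its smooth sections
and their iterated Lie brackets span every tangent space. An $H^1$ path
$[0,1]\to M$ is {\it admissible} if it is tangent to $\Delta$ almost
everywhere. The distance $\delta(y,z)$ is the infimum of the lengths of
admissible paths from $y$ to $z$. A {\it length-minimizer} is an admissible
path of constant speed that realizes this infimum.

We describe paths by controls. Realize $\Delta$ as a Euclidean subbundle of a
trivial bundle $M\times\mathbb R^m$ and project the standard basis
orthogonally onto it. This gives sections $X_1,\dots,X_m$ of $\Delta$ such
that $v=\sum_i(v\cdot X_i)X_i$ for all $v\in\Delta$. For $y\in M$ and
$u\in H=L^2([0,1],\mathbb R^m)$, the solution of
$$
\dot\gamma=\sum_iu_iX_i(\gamma),\qquad\gamma(0)=y,
$$
satisfies $|\dot\gamma|\le|u|$ and so exists on $[0,1]$. The {\it endpoint
mapping} is $f_y(u)=\gamma(1)$. If $f_y(u)=z$, then $\|u\|\ge\delta(y,z)$; in
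the case of equality we call $u$ an {\it optimal control} from $y$ to $z$.
Optimal controls and length-minimizers correspond bijectively, by the formula
$u_i=\dot\gamma\cdot X_i$.

Let $\pi:T^*M\to M$ be the projection and $\sigma$ the canonical symplectic
form. The Hamiltonian
$$
h(\lambda)=\frac12\sum_i\langle\lambda,X_i\rangle^2
=\frac12\bigl|\lambda|_\Delta\bigr|^2
$$
does not depend on the choice of the $X_i$. Its flow $e^{t\vec h}$ is
complete, since along a trajectory the base point moves with constant speed
and the covector obeys a linear equation. For $\xi\in T^*_yM$ set
$$
\gamma_\xi(t)=\pi(e^{t\vec h}\xi),\qquad
u_\xi(t)=\bigl(\langle e^{t\vec h}\xi,X_i\rangle\bigr)_{i=1}^m
=\bigl(\dot\gamma_\xi(t)\cdot X_i\bigr)_{i=1}^m .
$$
The control $u_\xi$ depends smoothly on $\xi$, generates the path
$\gamma_\xi$, and satisfies $\frac12\|u_\xi\|^2=h(\xi)$.

We take three textbook facts for granted (see \cite[Ch.\,3,\,8]{ABB}).

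\smallskip
i) The distance $\delta$ is finite and continuous (Rashevskii--Chow), and any
two points are joined by a length-minimizer (Filippov).

ii) The mapping $(y,u)\mapsto f_y(u)$ is smooth on $M\times H$. If $y_j\to y$
and $u_j\to u$ weakly, then $f_{y_j}(u_j)\to f_y(u)$.

iii) A control $u$ and a covector $\lambda\in T^*_{f_y(u)}M$ satisfy the
Lagrange multiplier equation
\begin{equation}\label{lagrange}
(D_uf_y)^*\lambda=u
\end{equation}
if and only if $u=u_\xi$ and $\lambda=e^{\vec h}\xi$ for some $\xi\in T^*_yM$.

\smallskip
Fix $q_0\in M$ and write $f=f_{q_0}$ and $\phi=\frac12\delta^2(q_0,\cdot)$.
The {\it exponential map} $\mathcal E:T^*_{q_0}M\to M$ is given by
$\mathcal E(\xi)=\gamma_\xi(1)=f(u_\xi)$. Since $e^{\vec h}$ is a symplectic
diffeomorphism,
$$
L=e^{\vec h}(T^*_{q_0}M)
$$
is an embedded Lagrangian submanifold of $T^*M$: it has dimension $n$, and
each of its tangent spaces is its own $\sigma$-orthogonal complement. The
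diffeomorphism $e^{\vec h}$ identifies $\mathcal E$ with $\pi|_L$.

\subsection*{2. Statements}
Following \cite{Ag}, we say that $q$ is a {\it smooth point} (for $q_0$) if
there is exactly one length-minimizer from $q_0$ to $q$, and it equals
$\gamma_\xi$ for a regular point $\xi$ of $\mathcal E$. Let $\Sigma$ be the
set of these points. The three statements below come from Agrachev's paper
\cite{Ag}; the first is its main theorem.

\begin{theorem}
The set $\Sigma$ is open and dense in $M$.
\end{theorem}

\begin{theorem}
\begin{description}
\item[\rm(i)] For $q\in\Sigma$, the function $\delta^2$ is smooth near
$(q_0,q)$. It is analytic there when the Riemannian manifold $M$ and $\Delta$
are real-analytic.
\item[\rm(ii)] Conversely, if $\phi$ is of class $C^2$ near $q$, then
$q\in\Sigma$.
\end{description}
\end{theorem}

\begin{corollary}
There is an open subset of $M\times M$, dense in every slice
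$\{q_0\}\times M$, on which $\delta$ is smooth (analytic, for real-analytic
data).
\end{corollary}

The starting point of \cite{Ag} is a result of Rifford and Tr\'elat
\cite{RT}: a dense set of points is reached by a unique length-minimizer,
which has the form $\gamma_\xi$. The difficulty is that its control may be a
critical point of $f$. No Sard theorem for $f$ is available to exclude this;
indeed, $f$ may have no regular values at all \cite{LRT}. Agrachev first finds
noncritical minimizers. For this he maximizes the rank of $Df$, uses the
compactness of minimizers to follow a continuous family of affine spaces of
covectors, and applies a measure argument. He then shows, by an observation
of Rifford, that the distance is Lipschitz near their endpoints, and concludes
with the theorems of Rademacher and Sard. The later proofs known to us,
\cite[Ch.\,11]{ABB} and its extension \cite{BB} to affine control systems,
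follow this scheme.

We keep the starting point (Lemma~1) and replace the rest of the density
proof by Lemmas~2 and~3. Both are finite-dimensional; one rests on the inverse
function theorem and the other on the constant rank theorem. For openness
(Lemma~4) we use the standard compactness argument, cf.\ \cite{Ag98} and
\cite[Ch.\,11]{ABB}, rather than the conjugate point theory of \cite{Ag}. No
novelty is claimed for Lemmas~1 and~4, or for the deduction of Theorem~2.

\subsection*{3. Proofs}
Consider the graph of the proximal subdifferential of $\phi$:
$$
S=\{d_qa:\ a\text{ is smooth near }q,\ \
\phi-a\text{ has a local minimum at }q\}\subset T^*M .
$$

\begin{lemma}[Rifford--Tr\'elat]
Let $a$ be of class $C^1$ near $q$, and let $\phi-a$ have a local minimum at
$q$. Then $\xi=e^{-\vec h}(d_qa)$ belongs to $T^*_{q_0}M$, and $u_\xi$ is the
only optimal control from $q_0$ to $q$.
\end{lemma}
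\noindent{\bf Proof.} Let $u$ be any optimal control from $q_0$ to $q$. For
$v$ near $u$,
$$
\tfrac12\|v\|^2-a(f(v))\ge(\phi-a)(f(v))\ge(\phi-a)(q),
$$
with equalities at $v=u$. So the differential of the left-hand side vanishes
at $u$. This is equation \eqref{lagrange} with $\lambda=d_qa$, and iii)
applies. $\quad\square$

\medskip
In particular, $S\subset L$. Moreover, if $\lambda\in S\cap T^*_qM$, then
$\langle\lambda,X_i(q)\rangle=u_i(1)$, where $u$ is the unique (and
continuous) optimal control from $q_0$ to $q$. Hence
\begin{equation}\label{same}
\text{all covectors in }S\cap T^*_qM
\text{ have the same restriction to }\Delta_q .
\end{equation}

\begin{lemma}
The set $S$ is open in $L$.
\end{lemma}
\noindent{\bf Proof.} Let $d_qa\in S$, with $a$ as in the definition of $S$.
Choose coordinates $x$ centered at $q$ such that the minimum of $\phi-a$ on
the ball $|x|\le1$ is attained at $0$. Replacing $a$ by
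$a-|x|^2+\mathrm{const}$ does not change $d_qa$, so we may assume that
$$
(\phi-a)(0)=0,\qquad(\phi-a)(x)\ge|x|^2\quad\text{for }|x|\le1 .
$$
Give the covector $d_xa+p\cdot dx$ the coordinates $(x,p)$. Then $d_qa$
becomes the origin.

For $|p|<1$, let $x(p)$ be any minimum point of $\phi(x)-a(x)-p\cdot x$ on
the ball. The minimum is at most $0$, so $|x(p)|^2\le p\cdot x(p)$ and
\begin{equation}\label{tilt}
|x(p)|\le|p| .
\end{equation}
Thus $x(p)$ is an interior point of the ball, and $(x(p),p)\in S\subset L$.

Fix $p\in\mathbb R^n$ and let $t\downarrow0$. By \eqref{tilt}, the vectors
$\frac1t(x(tp),tp)$ have a limit point. It is tangent to $L$ at the origin,
and its second component is $p$. So the projection $(x,p)\mapsto p$ maps
$T_0L$ onto $\mathbb R^n$. Since $\dim L=n$, this projection is injective on a
neighborhood $U$ of the origin in $L$. If $(x,p)\in L$ is close enough to the
origin, then $(x,p)$ and $(x(p),p)$ both lie in $U$, again by \eqref{tilt}.
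Therefore $(x,p)=(x(p),p)\in S$. $\quad\square$

\begin{lemma}
Every nonempty open subset $V$ of $L$ contained in $S$ contains a regular
point of $\pi|_L$.
\end{lemma}
\noindent{\bf Proof.} The rank of $\pi|_V$ is constant near a point where it
is maximal. By the constant rank theorem, we may shrink $V$ so that $\pi|_V$
is a submersion onto a submanifold $N\subset M$. We claim that
$\Delta_q\subset T_qN$ for all $q\in N$.

Take $\lambda\in V$ with $\pi(\lambda)=q$, and let $\eta\in T^*_qM$ vanish on
$T_qN$. Regard $\eta$ as a vector tangent at $\lambda$ to the linear space
$T^*_qM$. Then
$$
\sigma(\eta,w)=\langle\eta,\pi_*w\rangle=0\qquad\text{for all }w\in T_\lambda L .
$$
As $L$ is Lagrangian, $\eta\in T_\lambda L$. Since also $\pi_*\eta=0$, the
vector $\eta$ is tangent to the fiber $V\cap T^*_qM$ of the submersion. By
\eqref{same}, the linear map $\mu\mapsto\mu|_{\Delta_q}$ is constant on this
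fiber. Hence $\eta$ vanishes on $\Delta_q$, and the claim follows.

So the sections of $\Delta$ are tangent to $N$, and then their iterated
brackets are tangent to $N$ as well. The bracket condition gives $\dim N=n$.
$\quad\square$

\medskip
We can now prove that $\Sigma$ is dense. Let $O\subset M$ be open and
nonempty, and take a coordinate ball $|x|\le1$ inside $O$. For $c>\phi(0)$,
the minimum of $\phi+c|x|^2$ on this ball is attained at an interior point,
because $\phi\ge0$. Thus $S\cap\pi^{-1}(O)$ is nonempty. By Lemma~2 this set
is open in $L$, and by Lemma~3 it contains a regular point $\lambda$ of
$\pi|_L$. By Lemma~1, $\pi(\lambda)\in O$ is a smooth point.

\medskip
To prove openness we let both endpoints move. Define
$$
F:T^*M\to M\times M,\qquad F(\xi)=(\gamma_\xi(0),\gamma_\xi(1)).
$$
A covector $\xi\in T^*_yM$ is a regular point of $F$ exactly when it is a
regular point of the exponential map based at $y$.

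\begin{lemma}
Let $q\in\Sigma$, let $\xi$ be as in the definition of a smooth point, and
let $G$ be the local inverse of $F$ with $G(q_0,q)=\xi$. For all $(y,z)$ near
$(q_0,q)$, the only optimal control from $y$ to $z$ is $u_{G(y,z)}$.
\end{lemma}
\noindent{\bf Proof.} Otherwise there are $(y_j,z_j)\to(q_0,q)$ and optimal
controls $u_j\ne u_{G(y_j,z_j)}$ from $y_j$ to $z_j$. By i),
$\|u_j\|\to\delta(q_0,q)$, so we may assume that $u_j$ converges weakly to
some $u$ with $\|u\|\le\delta(q_0,q)$. By ii), $f(u)=q$. Hence $u$ is
optimal, and $u=u_\xi$ by uniqueness. Since $\|u_j\|\to\|u\|$, the convergence
is strong.

In coordinates near $q$, the operators $A_j=D_{u_j}f_{y_j}:H\to\mathbb R^n$
therefore converge to $A=D_uf$. The operator $A$ is onto, because
$D_\xi\mathcal E$ is onto and factors through $A$. So $A_j$ is onto for large
$j$, and the Lagrange multiplier rule gives $\lambda_j\in T^*_{z_j}M$ with
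$A_j^*\lambda_j=u_j$. By iii) we also have $A^*(e^{\vec h}\xi)=u$, whence
$$
\lambda_j=(A_jA_j^*)^{-1}A_ju_j\ \longrightarrow\ (AA^*)^{-1}Au=e^{\vec h}\xi .
$$
Thus $\xi_j=e^{-\vec h}\lambda_j$ tends to $\xi$. By iii), $u_j=u_{\xi_j}$
and $F(\xi_j)=(y_j,z_j)$. So $\xi_j=G(y_j,z_j)$ for large $j$, a
contradiction. $\quad\square$

\medskip
The values of $G$ are regular points of $F$. Hence $z$ is a smooth point for
$y$ whenever $(y,z)$ is near $(q_0,q)$. Taking $y=q_0$, we see that $\Sigma$
is open, and Theorem~1 is proved.

Lemma~4 also gives $\delta^2=2h\circ G$ near $(q_0,q)$. For real-analytic
data, $h$, $F$ and $G$ are analytic. This proves Theorem~2\,(i). For (ii),
apply Lemma~1 with $a=\phi$ at every point $z$ near $q$. It shows that
$z\mapsto e^{-\vec h}(d_z\phi)$ is a $C^1$ right inverse of $\mathcal E$. Its
value $\xi$ at $q$ is therefore a regular point of $\mathcal E$, and by the
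same lemma $\gamma_\xi$ is the only length-minimizer from $q_0$ to $q$. For
Corollary~1, take the set of pairs $(y,z)$ such that $z\ne y$ and $z$ is a
smooth point for $y$.

\medskip\noindent{\sl Remark 1.} If $M$ is not complete, add $d\rho^2$ to its
metric, where $\rho$ is a smooth proper function vanishing near $q_0$. The new
metric is complete and gives the same distances between points near $q_0$. So
the distance has points of smoothness in this case too.

\medskip\noindent{\sl Remark 2.} The tools behind Lemmas~2 and~3 are familiar
in other settings. Parameterizing a subdifferential by linear perturbations of
a minimum goes back to Minty \cite{Mi} and underlies the tilt stability of
Poliquin and Rockafellar \cite{PR}. The computation with $\sigma$ is the
classical one showing that a Lagrangian submanifold whose projection has
constant rank is locally a translated conormal bundle. Subdifferential graphs
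with a constant rank projection are studied by Lewis and Liang \cite{LL}, who
would call $N$ an active manifold. The last step of Lemma~3 is borrowed from
the usual proof of the Rashevskii--Chow theorem. We have not found the two
lemmas themselves, or this route to Theorem~1, in earlier work.

\end{document}
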